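\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{The no-CSIT diversity-multiplexing tradeoff of MIMO interference channels with two-antenna transmitters or receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized diversity-multiplexing tradeoff (GDMT) of the two-user quasi-static Rayleigh fading MIMO interference channel is studied with no channel state information at the transmitters (CSIT). It is characterized exactly when both transmitters, or both receivers, have at most two antennas. The other two nodes may have any numbers of antennas, and the four link exponents, the two multiplexing gains and the two diversity orders are arbitrary. The characterization also covers all channels whose cross links have rank one. For the Z interference channel it gives the complete no-CSIT GDMT whenever the interfering transmitter has at most two antennas, or both receivers do, or the interfered receiver has one antenna. The tradeoff is described by linear inequalities in one submodular, Schur-convex function per user, and a finite linear program computes it to any prescribed accuracy. It is achieved by sums of random constellations whose power decreases over a frame for one user and increases for the other. The converse holds for all antenna numbers, but its tightness for general channels with three or more antennas remains open.
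\end{abstract}

\section{Introduction}
The schemes known to approach the capacity of the Gaussian interference channel (IC) are tuned to the channel. In the Han-Kobayashi scheme \cite{HK}, as used in \cite{ETW,TT,KVgap}, each transmitter shapes its private signal so that it reaches the unintended receiver at the noise level. This requires a matrix that is measured at the other user's receiver, which is the piece of channel state information least likely to be available. It is therefore natural to ask what can be achieved with no CSIT. Under slow fading, the high signal-to-noise ratio (SNR) form of this question is to find the diversity-multiplexing tradeoff (DMT) of Zheng and Tse \cite{ZT}, or the generalized DMT (GDMT), in which each link has its own SNR exponent.

For single-antenna nodes the answer is known. Bounds and special cases appear in \cite{AL,AB,Nafea}, and Raja and Viswanath \cite{RV} characterized the tradeoff through the compound IC of \cite{RPV}. Their scheme is multilevel superposition coding. Its optimality rests on the fact that the possible values of a scalar cross link are totally ordered by degradation. Matrix channels have no such order, even when the singular vectors are ignored: one realization may have a single strong mode and another two weak ones.

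For MIMO channels, Karmakar and Varanasi \cite{KVZ} found the full-CSIT GDMT of the Z interference channel (Z-IC), and studied the symmetric IC in \cite{KVsym}. Without CSIT, \cite{KVZ} gives the tradeoff in regimes where joint decoding already attains the full-CSIT curve, and leaves the general problem open. The loss caused by the absence of CSIT has been determined for the degrees of freedom of the fast fading MIMO IC \cite{HJSV,VV,ZG}, and for symmetric generalized degrees of freedom \cite{DJ}. Those results concern the typical singular values of each link. For the DMT, one code must serve a continuum of atypical and mutually incomparable realizations.

In this paper we determine the no-CSIT GDMT of the two-sided MIMO IC, and hence of the Z-IC, when the transmitters or the receivers have at most two antennas (Theorem~\ref{thm:main}). This covers the uplink and the downlink of two interfering cells with two-antenna mobiles and base stations of any size. Several further classes are covered as well. Already for a single-antenna pair sharing the medium with a two-antenna pair, the tradeoff is not piecewise linear (Theorem~\ref{thm:example}). We do not settle every antenna configuration. In the remaining ones our region is an outer bound (Theorem~\ref{thm:outer}).

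The central object is the \emph{profile} of a code, which is the information it conveys through a randomly rotated link, as a function of the singular value exponents of that link. We show that every profile is submodular and Schur-convex with slopes in $[0,1]$. Conversely, in two dimensions every such function is approximated by the profile of an explicit signaling scheme. We then bound the information at a receiver in terms of the two profiles by a family of genie arguments. If the two users run their schemes in opposite time order, the least of these bounds is attained in all fading states at once.

Several ingredients have precedents. The passage from outage to a compound channel follows \cite{RV}, and our genies extend those of \cite{ETW,TT,RPV}. Isotropy and submodularity were combined in \cite{ZG} for links with equal singular value exponents. Treating discrete interference as noise is known to be approximately optimal on the fixed scalar IC \cite{DTD,QHY}, and our collision estimate is of the kind used in \cite{ADT}. The inequalities defining our fading states are the hive inequalities of Knutson and Tao \cite{KT}, whose connection with determinants of matrix pencils is due to Speyer \cite{Speyer}.

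Section~\ref{sec:model} sets up the model and describes the fading states. Section~\ref{sec:bounds} gives outer and inner bounds for arbitrary antenna numbers, Section~\ref{sec:main} shows when they meet, and Section~\ref{sec:conclusion} concludes. The longer proofs are in the appendices.

{\bf Notations:} We write $(x)^+=\max\{x,0\}$, $A^\dagger$ for the conjugate transpose, and $\one_k$ for the $k$th unit vector. Exponential inequality in the nominal SNR $\rho$ is denoted by $\dot{\leq}$. The symbol $\lesssim$ denotes inequality up to a factor independent of $\rho$, in the semidefinite order for matrices, and $\asymp$ means that it holds in both directions. For $b\in\mathbb{R}_+^M$, let
\[
|b|=\sum_k b_k,\qquad G_b(t)=\sum_k(b_k-t)^+\quad(t\geq0).
\]
The function $G_b$ determines $b$ up to order. Short vectors are padded with zeros. The \emph{exponent vector} of a matrix $S$ with eigenvalues $\lambda_k\geq 0$ has entries $b_k=(\log_\rho\lambda_k)^+$. It satisfies $\log_\rho\det(I+\rho^{-t}S)=G_b(t)+O(1/\log\rho)$.

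\section{Channel Model and Preliminaries}
\label{sec:model}
In the $(M_1,N_1,M_2,N_2)$ IC, transmitter $i$ has $M_i$ antennas and receiver $i$ has $N_i$. Throughout, $\{i,j\}=\{1,2\}$. At each time, receiver $i$ observes
\begin{equation}
Y_i=\rho^{\alpha_{ii}/2}H_{ii}X_i+\rho^{\alpha_{ji}/2}H_{ji}X_j+Z_i .
\end{equation}
The exponents are nonnegative, and the entries of the matrices and of the noise are independent $\mathcal{CN}(0,1)$ variables. The matrices are constant over a codeword and known only to the receivers. The messages are independent and uniform, and a code of length $n$ satisfies $\frac1n\sum_{t=1}^n\mathbb{E}\|X_{it}\|^2\leq1$. In the Z-IC the link $H_{12}$ is absent.

\subsection{The GDMT of the MIMO IC}
Let $d_1,d_2>0$. A pair $(r_1,r_2)$ is \emph{achievable with diversity} $(d_1,d_2)$ if there are codes indexed by $\rho$, of arbitrary lengths, with rates $(r_i+o(1))\log\rho$ and average error probabilities $P_{e,i}\,\dot{\leq}\,\rho^{-d_i}$. Let $\cR(d_1,d_2)$ be the closure of the set of these pairs. The GDMT $d^*(r_1,r_2)$ is the supremum of the $d$ for which $(r_1,r_2)$ is achievable with diversity $(d,d)$, or zero if there is none.

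\subsection{The Fading States of a Receiver}
Fix receiver $i$. Write $N=N_i$, write $(H,M,\alpha)=(H_{ii},M_i,\alpha_{ii})$ for its direct link, and write $(H',M',\alpha')=(H_{ji},M_j,\alpha_{ji})$ for its cross link. Put $A=\rho^{\alpha}HH^\dagger$, $B=\rho^{\alpha'}H'H'^\dagger$ and $L=1+(M_1+M_2)\max_{k,l}\alpha_{kl}$. The channel will enter only through the function
\begin{equation}
J_\rho(s,t)=\log_\rho\det\left(I+\rho^{-s}A+\rho^{-t}B\right),\qquad (s,t)\in[0,L]^2 .
\end{equation}

Let $\Lambda$ be the set of integer pairs $(k,l)$ with $0\leq k\leq M$, $0\leq l\leq M'$ and $k+l\leq N$. For $W:\Lambda\to\mathbb{R}$ with $W(0,0)=0$, define the increments
\[
u_k^l=W(k,l)-W(k-1,l),\qquad w_l^k=W(k,l)-W(k,l-1).
\]
We call $W$ a \emph{state} if
\begin{equation}
\label{eq:hive}
u_1^0\geq0,\quad w_1^0\geq0,\qquad u_k^l\leq u_k^{l+1}\leq u_{k+1}^l,\qquad w_l^k\leq w_l^{k+1}\leq w_{l+1}^k ,
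\end{equation}
each inequality being imposed whenever both of its sides are defined. All increments of a state are nonnegative, and so are the numbers $\omega_{kl}=u_k^l-u_k^{l-1}$. Define
\begin{align}
\cE(W)&=\sum_{k\geq1}(M+N+1-2k)u_k^0+\sum_{l\geq1}(M'+N+1-2l)w_l^0+\sum_{k,l\geq1}(N+1-k-l)\omega_{kl},\\
J_W(s,t)&=\max_{(k,l)\in\Lambda}\left\{k(\alpha-s)+l(\alpha'-t)-W(k,l)\right\},
\end{align}
where the sums run over the indices allowed by $\Lambda$. The first two sums are the exponents of \cite{ZT} for the two links. The third is the cost of aligning the links with each other. All weights are positive, so the states with $\cE(W)\leq d$ form a compact polytope, denoted by $\cW_i(d)$.

\begin{lemma}
\label{lem:ldp}
(a) For every state $W$ there is a constant $C$ such that, for large $\rho$,
\[
\Pr\left\{\|J_\rho-J_W\|_\infty\leq C/\log\rho\right\}\gtrsim\rho^{-\cE(W)}.
\]
(b) For all $d,\epsilon>0$,
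\[
\Pr\left\{\|J_\rho-J_W\|_\infty>\epsilon\ \text{ for every }W\in\cW_i(d)\right\}\ \dot{\leq}\ \rho^{-d}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:ldp}.
\end{IEEEproof}

\begin{ex}
If $M=M'=N=2$, a state consists of $0\leq u_1^0\leq u_2^0$, $0\leq w_1^0\leq w_2^0$ and $0\leq\omega_{11}\leq\min\{u_2^0-u_1^0,\,w_2^0-w_1^0\}$. Its exponent is $3u_1^0+u_2^0+3w_1^0+w_2^0+\omega_{11}$.
\end{ex}

\begin{rem}
If $\alpha'=0$ and $\|J_\rho-J_W\|_\infty\leq\epsilon$, then $\det(I+B)\leq\rho^\epsilon$, so deleting $B$ changes $J_\rho$ by at most $\epsilon$. Hence Lemma~\ref{lem:ldp}, and with it every result below, applies to the Z-IC on setting $\alpha_{12}=0$.
\end{rem}

\subsection{Splits and Profiles}
The function $J_W$ is convex, nonincreasing and piecewise linear with integer slopes. It does not depend on $s$ for $s\geq\alpha$, or on $t$ for $t\geq\alpha'$. By Lemma~\ref{lem:ldp}(a) it is a limit of functions $J_\rho$, so its mixed differences are nonpositive. On two sides of the square,
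\begin{equation}
J_W(s,L)=G_c(s),\quad c_k=(\alpha-u_k^0)^+;\qquad J_W(L,t)=G_a(t),\quad a_l=(\alpha'-w_l^0)^+ .
\end{equation}
We call $c$ the \emph{direct vector} and $a$ the \emph{cross vector} of $W$.

A \emph{staircase} is a path from $(0,L)$ to $(L,0)$ made of finitely many segments parallel to the axes, each of which increases $s$ or decreases $t$. Along a staircase, $-\partial_sJ_W$ is nonincreasing and $-\partial_tJ_W$ is nondecreasing. Integrating the first over the horizontal segments and the second over the vertical ones gives
\begin{equation}
\label{eq:split}
J_W(s,t)=y+G_e(s)+G_{e'}(t)\qquad\text{at every point $(s,t)$ of the staircase.}
\end{equation}
Here $y$ is a number, $e\in[0,\alpha]^M$ has at most $\min\{M,N\}$ nonzero entries, and $e'\in[0,\alpha']^{M'}$ has at most $\min\{M',N\}$. We call $(y,e,e')$ a \emph{split} of $W$. For example, the staircase through $(L,L)$ gives the split $(0,c,a)$.

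A \emph{profile} on $M$ antennas is a symmetric function $f:[0,L]^M\to\mathbb{R}$ with $f(0)=0$ such that, for $\delta>0$, $k\neq l$ and arguments in its domain,
\begin{itemize}
\item[(P1)] $0\leq f(b+\delta\one_k)-f(b)\leq\delta$;
\item[(P2)] $f(b+\delta\one_k)-f(b)$ is nonincreasing in $b_l$ (submodularity);
\item[(P3)] $f(b+\delta\one_k-\delta\one_l)\geq f(b)$ if $b_k\geq b_l$ (Schur-convexity).
\end{itemize}
The inequality $G_b\leq G_{b'}$ says that $b$ is weakly majorized by $b'$, and increasing Schur-convex functions preserve this order \cite[Chs.~3, 4]{MOA}. Thus
\begin{equation}
\label{eq:major}
G_b\leq G_{b'}\quad\Longrightarrow\quad f(b)\leq f(b').
\end{equation}

Let $\cR_{\rm P}(d_1,d_2)$ be the set of $(r_1,r_2)$ for which there are profiles $f_1\leq r_1$ and $f_2\leq r_2$, on $M_1$ and $M_2$ antennas, such that
\begin{equation}
\label{eq:main}
\boxed{\ r_i+f_j(a)\leq y+f_i(e)+f_j(e')\ }
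\end{equation}
for $i=1,2$, every $W\in\cW_i(d_i)$ with cross vector $a$, and every split $(y,e,e')$ of $W$. All the conditions are linear in $(r_1,r_2,f_1,f_2)$, and the set of profiles is compact. Hence $\cR_{\rm P}(d_1,d_2)$ is closed and convex.

\section{Outer and Inner Bounds to the GDMT}
\label{sec:bounds}
The antenna numbers are arbitrary in this section.

\subsection{The Outer Bound}
Let $X^n$ be the codeword of a user with $M$ antennas, and let $U$ be an independent Haar unitary matrix, constant over the codeword. For an $M\times M$ matrix $S\succeq0$ put
\begin{equation}
\psi(S)=\frac1nI\left(X^n;\,(S^{1/2}UX_t+Z_t)_{t=1}^n\,\middle|\,U\right).
\end{equation}
This depends only on the eigenvalues of $S$.

\begin{lemma}
\label{lem:profile}
For any family of codes of rate $(r+o(1))\log\rho$ there are a sequence $\rho\to\infty$ and a profile $f\leq r$ with the following property. Along this sequence or any subsequence, $\psi(S_\rho)/\log\rho\to f(b)$ whenever the exponent vector of $S_\rho$ tends to $b\in[0,L]^M$. The sequence may be chosen inside any given one.
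\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:profile}.
\end{IEEEproof}

The next lemma turns a split into the noise covariance of a genie.

\begin{lemma}
\label{lem:genie}
Suppose that $J_\rho\to J_W$ uniformly along a sequence of channel matrices, and let $(y,e,e')$ be a split of $W$. There are matrices $\Sigma\gtrsim I$ with $\log_\rho\det\Sigma\to y$ such that the exponent vectors $\tilde e$ of $\Sigma^{-1}A$ and $\tilde e'$ of $\Sigma^{-1}B$ satisfy $G_{\tilde e}\leq G_e+o(1)$ and $G_{\tilde e'}\leq G_{e'}+o(1)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:genie}.
\end{IEEEproof}

\begin{thm}[Outer bound]
\label{thm:outer}
For all antenna numbers and exponents, $\cR(d_1,d_2)\subseteq\cR_{\rm P}(d_1,d_2)$.
\end{thm}
\begin{IEEEproof}
Let $(r_1,r_2)$ be achievable. Apply Lemma~\ref{lem:profile} to both users to obtain $f_1,f_2$ along a common sequence. Fix a receiver $i$, a state with $\cE(W)<d_i$, and a split.

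The event in Lemma~\ref{lem:ldp}(a) and the fading law are both invariant under $(H,H')\mapsto(HU,H'U')$ for unitary $U,U'$. Hence this event contains a pair $(H,H')$ for which the error probability on $(HU,H'U')$, averaged over independent Haar $U,U'$, is $\lesssim\rho^{\cE(W)}P_{e,i}\to0$. Use this channel, and condition all information quantities on $U,U'$. Fano's inequality gives
\begin{equation}
\label{eq:fano}
n(r_i-o(1))\log\rho\leq I(X_i^n,X_j^n;Y_i^n)-I(X_j^n;Y_i^n|X_i^n).
\end{equation}
Since $J_\rho(\alpha,L)\to0$, we have $\rho^{-L}A\to0$. Thus the exponent vector of $B$ tends to $a$, and the last term of \eqref{eq:fano} is $n(f_j(a)+o(1))\log\rho$.

Give the receiver the signals $\tilde Y=\rho^{\alpha/2}HUX_i+\tilde Z$ and $\tilde Y'=\rho^{\alpha'/2}H'U'X_j+\tilde Z'$, where the noises are independent $\mathcal{CN}(0,\Sigma)$ sequences and $\Sigma$ comes from Lemma~\ref{lem:genie}. As $Y_i-\tilde Y-\tilde Y'$ has covariance $I+2\Sigma$,
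\[
\tfrac1nI(X_i^n,X_j^n;Y_i^n)\leq\psi_i(\rho^\alpha H^\dagger\Sigma^{-1}H)+\psi_j(\rho^{\alpha'}H'^\dagger\Sigma^{-1}H')+\log\det(I+2\Sigma).
\]
Pass to a subsequence on which $\tilde e$ and $\tilde e'$ converge. By Lemmas~\ref{lem:profile} and~\ref{lem:genie} and by \eqref{eq:major}, the right side is at most $(f_i(e)+f_j(e')+y+o(1))\log\rho$. This proves \eqref{eq:main} when $\cE(W)<d_i$.

For a fixed staircase, the split and the cross vector are continuous in $W$. Applying the result to $\theta W$ and letting $\theta\uparrow1$ covers the case $\cE(W)=d_i$.
\end{IEEEproof}

\subsection{The Inner Bound}
Fix integers $K$ and $T$, and let $\delta=L/K$. The multiples of $\delta$ in $[0,L]$ form the \emph{grid}. A \emph{layout} is a finite set $\Pi$ of symbols, together with grid values
\[
v_1(\pi)\leq v_2(\pi)\leq\cdots\leq v_T(\pi)
\]
for each $\pi\in\Pi$. For $E\subseteq\Pi$ put $v_\tau(E)=\min_{\pi\in E}v_\tau(\pi)$, with $v_\tau(\emptyset)=L$, and define
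\begin{equation}
\label{eq:phi}
\phi(b)=\frac1T\min_{E\subseteq\Pi}\Big\{\delta\,|\Pi\setminus E|+\sum_{\tau=1}^TG_b(v_\tau(E))\Big\}.
\end{equation}
This function is symmetric and has slopes in $[0,1]$ in each coordinate.

A layout specifies the input over a frame of $T$ channel uses. Each symbol $\pi$ takes an independent value $m_\pi$, uniform on a set of size $\lceil\rho^\delta\rceil$, and the signal in slot $\tau$ is
\begin{equation}
X_\tau=\big(2M(|\Pi|+1)\big)^{-1/2}\sum_{\pi\in\Pi}\rho^{-v_\tau(\pi)/2}\,\xi_{\pi,\tau}(m_\pi).
\end{equation}
The constellation points $\xi_{\pi,\tau}(m)$ are independent $\mathcal{CN}(0,I_M)$ vectors. Those of both users form a time-sharing variable $Q$ known to all nodes. \emph{User 1 sends its slots in the order $1,\dots,T$, and user 2 in the order $T,\dots,1$.}

\begin{lemma}
\label{lem:inner}
Let the users have layouts with the same $K$ and $T$ and with functions $\phi_1,\phi_2$. If the channel of receiver $i$ satisfies $\|J_\rho-J_W\|_\infty\leq\epsilon\leq1$ for a state $W$, then over one frame
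\[
\frac{I(X_i;Y_i|Q)}{T\log\rho}\geq\min\left\{y+\phi_i(e)+\phi_j(e')\right\}-\phi_j(a)-2\epsilon-O(1/\log\rho).
\]
The minimum is over the splits of $W$ given by staircases with vertices on the grid. The last term is uniform in the channel.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:inner}.
\end{IEEEproof}

\section{Explicit GDMT with No CSIT}
\label{sec:main}
The two bounds have the same form. It remains to replace arbitrary profiles by functions of the type \eqref{eq:phi}. A \emph{grid profile} is a symmetric function on the grid points of $[0,L]^M$ that vanishes at $0$ and satisfies (P1)--(P3) there.

\begin{lemma}
\label{lem:realize}
Let $f$ be a grid profile such that $Tf/\delta$ is integer valued.

(a) There is a layout with $\phi=f$ at every grid point with at most two nonzero entries.

(b) There is a layout with $\phi=f$ at every grid point with at most one nonzero entry, and $\phi\geq f$ at every grid point with $|b|\leq L$.
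\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:realize}.
\end{IEEEproof}

We also need a finite version of $\cR_{\rm P}$. Choose a finite set $\mathcal{N}_i\subseteq\cW_i(d_i)$ that is within $\delta$ of every point of $\cW_i(d_i)$ in the maximum norm. Let $\cR_K$ be the set of $(r_1,r_2)$ for which there are grid profiles $f_1\leq r_1$ and $f_2\leq r_2$ with
\begin{equation}
\label{eq:lp}
r_i+f_j(\lfloor a\rfloor)\leq y+f_i(\lceil e\rceil)+f_j(\lceil e'\rceil)
\end{equation}
for $i=1,2$, all $W\in\mathcal{N}_i$ and all staircases with vertices on the grid. The brackets denote entrywise rounding to the grid. This is a finite linear program, and $\cR_{\rm P}(d_1,d_2)\subseteq\cR_K$ because profiles are increasing.

\begin{thm}[The no-CSIT GDMT]
\label{thm:main}
Suppose that each user $i$ satisfies at least one of the following conditions:
\begin{itemize}
\item[(A)] $M_i\leq2$ or $\max\{N_1,N_2\}\leq2$;
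\item[(B)] $\min\{M_i,N_j\}=1$ or $\alpha_{ij}=0$;
\item[(C)] $N_i\leq N_j$, $\alpha_{ii}\leq\alpha_{ij}$ and $d_j\leq d_i$.
\end{itemize}
Then
\[
\cR(d_1,d_2)=\cR_{\rm P}(d_1,d_2).
\]
Moreover, there is a constant $C$, depending only on the antenna numbers, such that for all large $K$ and all $(r_1,r_2)\in\cR_K$ the pair with entries $(r_i-CL/K)^+$ is achievable with diversity $(d_1,d_2)$.
\end{thm}
\begin{IEEEproof}
By Theorem~\ref{thm:outer} and the inclusion $\cR_{\rm P}\subseteq\cR_K$, it suffices to prove the second assertion. Let $\delta\leq1/(M_1+M_2)$, and let $f_1,f_2$ satisfy \eqref{eq:lp}. The constants in $O(\delta)$ below depend only on the antenna numbers.

After division by $\delta$, the grid profiles form a rational polytope. So there is a $T$ such that each $f_i$ is within $\delta$ of a grid profile to which Lemma~\ref{lem:realize} applies. We claim that user $i$ has a layout with
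\begin{equation}
\label{eq:dominate}
\phi_i(b)\geq f_i(\lceil b\rceil)-O(\delta),\qquad \phi_i(a)\leq f_i(\lfloor a\rfloor)+O(\delta).
\end{equation}
Here $b$ ranges over the vectors $e$ of receiver $i$ and the vectors $e'$ of receiver $j$, and $a$ ranges over the cross vectors of states in $\mathcal{N}_j$.

Under (A), all these vectors have at most two nonzero entries, and Lemma~\ref{lem:realize}(a) gives \eqref{eq:dominate}. Under (B), the vector $a$ has at most one nonzero entry and $|\lceil b\rceil|\leq L$, so Lemma~\ref{lem:realize}(b) gives it.

Under (C), take $\lceil Tr_i/\delta\rceil$ symbols with all $v_\tau(\pi)=0$. Then $\phi_i(b)=\min\{|b|,r_i\}+O(\delta)$, which gives the first inequality. For the second, let $W\in\mathcal{N}_j$ have cross vector $a$. The function $(k,l)\mapsto W(0,k)$ is a state of receiver $i$. By (C), its exponent is at most $d_i$ and its direct vector is entrywise at most $a$. Apply \eqref{eq:lp} to the nearest state in $\mathcal{N}_i$ and to the staircase through $(L,L)$. This gives $f_i(\lfloor a\rfloor)\geq r_i-O(\delta)$, which proves the claim.

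By Lemma~\ref{lem:ldp}(b), outside an event of probability $\dot{\leq}\,\rho^{-d_i}$ we have $\|J_\rho-J_W\|_\infty\leq2\delta$ for some $W\in\mathcal{N}_i$. Lemma~\ref{lem:inner}, \eqref{eq:lp} and \eqref{eq:dominate} then give $I(X_i;Y_i|Q)>T(r_i-C\delta)\log\rho$ for large $\rho$.

Now fix $\rho$ and use random codes of rates $(r_i-C\delta)^+\log\rho$ over many independent frames, each with its own $Q$. Each receiver treats the other codeword as memoryless noise with its true law. For every channel outside the above event, the ensemble error probability tends to zero with the number of frames. By dominated convergence, for a long enough code the contribution of these channels to $P_{e,i}$ is at most $\rho^{-d_i}$. The mean power is at most $1/2$, so the power constraints hold with probability tending to one. Markov's inequality yields a deterministic code with $P_{e,i}\,\dot{\leq}\,\rho^{-d_i}$ for both users.
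\end{IEEEproof}

\begin{rem}
If the hypothesis of Theorem~\ref{thm:main} holds for $d_1=d_2$, then
\[
d^*(r_1,r_2)=\sup\{d:(r_1,r_2)\in\cR_{\rm P}(d,d)\}.
\]
To see that the closure in the definition of $\cR$ is immaterial, let $(r_1,r_2)\in\cR_{\rm P}(d,d)$ and $d'<d$. For small $\epsilon$, the map $W\mapsto(W+\epsilon(k\alpha+l\alpha'))/(1+\epsilon)$ sends $\cW_i(d')$ into $\cW_i(d)$ and divides splits and cross vectors by $1+\epsilon$. The profiles $(1+\epsilon)f_i(b/(1+\epsilon))$ therefore place $(1+\epsilon)(r_1,r_2)$ in $\cR_{\rm P}(d',d')$. Hence $(r_1,r_2)$ itself is achievable with diversity $(d',d')$.
\end{rem}

\begin{rem}
On the Z-IC, user 1 always satisfies (B). The problem posed in \cite{KVZ} is thus solved, for all exponents and multiplexing gains, if $M_2\leq2$, if $\max\{N_1,N_2\}\leq2$, or if $N_1=1$. For the ordinary DMT of the two-sided IC, with all exponents equal and $d_1=d_2$, label the users so that $N_1\leq N_2$. User 1 then satisfies (C). Among channels with at most three antennas per node, only those with $(N_1,M_2,N_2)=(2,3,3)$ are not covered.
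\end{rem}

\subsection{A Tradeoff That Is Not Piecewise Linear}
The program can be solved by hand in small cases. The following one shows the effect of (P3).

\begin{thm}
\label{thm:example}
Consider the $(1,1,2,2)$ IC or Z-IC, with exponent $1$ on every link that is present. For $0<d\leq3/4$,
\begin{equation}
\label{eq:region}
\cR(d,d)=\Big\{(r_1,r_2)\in\mathbb{R}_+^2:\ r_1\leq1-d,\quad \frac{6-5d}{3-3d}\,r_1+r_2\leq2-d\Big\}.
\end{equation}
The symmetric tradeoff is
\[
d^*(r,r)=\begin{cases}1-r,&0<r\leq2/5,\\[2pt] \frac16\left(9-8r-\sqrt{64r^2-36r+9}\right),&2/5\leq r\leq2/3.\end{cases}
\]
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:example}.
\end{IEEEproof}

At $r=1/2$ the optimal diversity is $(5-\sqrt7)/6$, whereas the no-CSIT scheme of \cite{KVZ} has diversity zero.

\subsection{A Limit of the Method}
Lemma~\ref{lem:realize}(a) fails in four dimensions, even if layouts are replaced by arbitrary codes. Rescale so that $L=4$. Let $g$ be the V\'amos polymatroid on $\{1,2,3,4\}$. It equals $2$ on singletons, $3$ on pairs other than $\{1,2\}$, and $4$ on all remaining nonempty sets. For $b_1\geq\dots\geq b_4$, let $S$ contain each $k$ independently with probability $\min\{1,(b_k-4+k)^+\}$, and put
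\[
f(b)=\sum_k\tfrac{5-k}{5}\,b_k+\tfrac1{10}\,\mathbb{E}\,g(S).
\]
Then $1\geq\partial_1f\geq\dots\geq\partial_4f\geq0$ and the mixed derivatives are nonpositive, so the symmetric extension of $f$ is a profile.

For any code, raising $b_k$ from $4-k$ to $5-k$ amounts to adding an observation $O_k$ with independent noise. Conditionally on $U$ and on the observation at $b=(3,2,1,0)$, the Zhang-Yeung inequality \cite{ZY}, extended to these variables by quantization, states that
\[
2I(O_3;O_4)\leq I(O_1;O_2)+I(O_1;O_3,O_4)+3I(O_3;O_4|O_1)+I(O_3;O_4|O_2).
\]
For codes with profile $f$ this would read $2/10\leq1/10$. We do not know whether such additional constraints affect the GDMT under Rayleigh fading.

\section{Conclusion}
\label{sec:conclusion}
The no-CSIT GDMT of the two-user MIMO IC, including the Z-IC, has been determined for two-antenna transmitters, for two-antenna receivers and for cross links of rank one. In these cases a code matters only through its profile, and three elementary inequalities capture all the relevant restrictions on profiles. The same linear program is an outer bound for every antenna configuration. Whether it is tight outside the conditions of Theorem~\ref{thm:main} remains open.

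\appendices
\section{Proof of Lemma~\ref{lem:ldp}}
\label{app:ldp}
Let $h_k$ and $h'_l$ be the columns of $H$ and $H'$. For $(k,l)\in\Lambda$, let $V_{k,l}$ be the span of $h_1,\dots,h_k,h'_1,\dots,h'_l$, and let $\Delta(k,l)$ be their Gram determinant, which is almost surely positive. Put $\hat W=-\log_\rho\Delta$, and write $\hat u,\hat w$ for its increments. Thus
\[
\dist^2(h_k,V_{k-1,l})=\rho^{-\hat u_k^l},\qquad \dist^2(h'_l,V_{k,l-1})=\rho^{-\hat w_l^k}.
\]

\subsection{Step 1: A Determinant Estimate}
Call $(H,H')$ \emph{pivoted} if, for all columns $m$ and all admissible $k,l$,
\[
\dist^2(h_m,V_{k-1,l})\lesssim\rho^{-\hat u_k^l},\qquad \dist^2(h'_m,V_{k,l-1})\lesssim\rho^{-\hat w_l^k}.
\]
We claim that then, uniformly in $x,x'>0$,
\begin{equation}
\label{eq:det}
\det(I+xHH^\dagger+x'H'H'^\dagger)\asymp\max_{(k,l)\in\Lambda}x^kx'^l\Delta(k,l).
\end{equation}
In other words, $J_\rho=J_{\hat W}+O(1/\log\rho)$.

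The lower bound is the expansion of the determinant in principal minors. For the upper bound, run the Gram-Schmidt process on $[\sqrt xH,\sqrt{x'}H']$. At each step choose, between the next unused column of each block, the one farther from the current span. Let $\lambda_1,\lambda_2,\dots$ be the successive distances. By pivoting, every column is within $O(\lambda_m)$ of the span just before step $m$. Hence $\lambda_{m+1}\lesssim\lambda_m$, and in the resulting basis the matrix is $\diag(\lambda_m)$ times a matrix with bounded entries. The determinant is therefore $\lesssim\prod_m(1+\lambda_m^2)\lesssim\max_{m\geq0}\lambda_1^2\cdots\lambda_m^2$. Each of these products is a term on the right of \eqref{eq:det}.

\subsection{Step 2: Independent Coordinates}
Let $R$ and $R'$ be the triangular factors in the QR decompositions of $H$ and $H'$. For $(k,l)\in\Lambda$ with $k,l\geq1$, let
\[
\beta_{kl}=\dist^2(h'_l,V_{k,l-1})\big/\dist^2(h'_l,V_{k-1,l-1}).
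\]
Then
\begin{equation}
\label{eq:product}
\Delta(k,l)=\prod_{m\leq k}R_{mm}^2\ \prod_{m'\leq l}R_{m'm'}'^{\,2}\prod_{m\leq k,\,m'\leq l}\beta_{mm'}.
\end{equation}
The entries of $R$ and $R'$ and the $\beta_{kl}$ are mutually independent. The entries above the diagonal are $\mathcal{CN}(0,1)$, the squared $k$th diagonal entries have the law ${\rm Gamma}(N-k+1)$, and $\Pr\{\beta_{kl}\leq z\}=z^{N+1-k-l}$ on $[0,1]$.

For $R$ this is Bartlett's decomposition. For the rest, condition on $H$ and $h'_1,\dots,h'_{l-1}$. Expand $h'_l$ in the Gram-Schmidt basis of $h'_1,\dots,h'_{l-1},h_1,h_2,\dots$, completed if necessary. The coordinates are independent $\mathcal{CN}(0,1)$ variables. The first $\min\{l-1,N\}$ are the entries $R'_{ml}$ above the diagonal, and $\dist^2(h'_l,V_{k,l-1})$ is the energy of the last $N+1-k-l$. The successive ratios of these tail sums are independent beta variables, independent of the largest sum $R_{ll}'^{\,2}$. Their joint law does not depend on the conditioning.

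\subsection{Step 3: Part (a)}
Consider the event on which $R_{kk}^2\in[\frac12\rho^{-u_k^0},\rho^{-u_k^0}]$ and $|R_{km}|^2\leq\rho^{-u_k^0}$ for $m>k$, the same holds for $R'$ with $w_l^0$, and $\beta_{kl}\in[\frac12\rho^{-\omega_{kl}},\rho^{-\omega_{kl}}]$. Row $k$ of $R$ has probability $\gtrsim\rho^{-(N-k+1)u_k^0-(M-k)u_k^0}$. By Step 2 the whole event has probability $\gtrsim\rho^{-\cE(W)}$. On it, $\Delta\asymp\rho^{-W}$ by \eqref{eq:product}.

By Step 1 it remains to show that the pair is pivoted. We prove $\dist^2(h'_m,V_{k,l-1})\lesssim\rho^{-w_l^k}$ by induction on $k$. The other family of inequalities is symmetric. For $k=0$ the squared distance is $\sum_{l'\geq l}|R'_{l'm}|^2$, and $w_{l'}^0$ is nondecreasing in $l'$.

Now let $(k+1,l)\in\Lambda$. The case $m\leq l$ is immediate. If $m>l$, then $(k,l+1)\in\Lambda$. Write $h'_m=\mu h'_l+z$ modulo $V_{k,l-1}$, with $z\perp V_{k,l}$. The induction hypothesis at $(k,l)$ gives $|\mu|\lesssim1$. At $(k,l+1)$ it gives $\|z\|^2\lesssim\rho^{-w_{l+1}^k}$, which is at most $\rho^{-w_l^{k+1}}$ by \eqref{eq:hive}. Hence $\dist^2(h'_m,V_{k+1,l-1})\lesssim\rho^{-w_l^{k+1}}$.

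\subsection{Step 4: Part (b)}
Let $P_l$ be the orthogonal projection onto $V_{0,l}^\perp$, and let $\sigma_1\geq\sigma_2\geq\cdots$ be the singular values of $P_lH$. Any $k$ columns of $P_lH$ have Gram determinant at most $\sigma_1^2\cdots\sigma_k^2$. Call $(H,H')$ \emph{regular} if, for each $(k,l)\in\Lambda$, the first $k$ columns attain a fraction $\gamma>0$ of this bound, and the same holds with the two matrices exchanged.

If $(H,H')$ is replaced by $(HU,H'U')$ with independent Haar $U,U'$, the Cauchy-Binet formula shows that each fraction is at least the squared modulus of a leading minor of a Haar matrix. So for a small constant $\gamma$ the rotated pair is regular with probability at least $1/2$, for almost every $(H,H')$. The event $\mathcal{B}$ in part (b) is invariant under these rotations. Therefore $\Pr\{\mathcal{B}\}\leq2\Pr\{\mathcal{B},\text{ regular}\}$.

A regular pair is pivoted, because replacing the $k$th column by another one can increase the Gram determinant by at most a factor $1/\gamma$. It also satisfies $\rho^{-\hat u_k^l}\asymp\sigma_k^2(P_lH)$. The interlacing inequalities $\sigma_k(P_lH)\geq\sigma_k(P_{l+1}H)\geq\sigma_{k+1}(P_lH)$ and their counterparts for $H'$ give the last two families in \eqref{eq:hive} for $\hat W$, up to $O(1/\log\rho)$. The first two inequalities hold up to $o(1)$ unless $\|h_1\|$ or $\|h'_1\|$ exceeds $\log\rho$. That event has probability smaller than every power of $1/\rho$.

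For a regular pair, $|R_{km}|^2\lesssim R_{kk}^2$ for all $m>k$. Given $R_{kk}^2=z$, this has probability $\lesssim z^{M-k}$. By \eqref{eq:product} and Step 2, for $0<\theta<1$ the expectation $\mathbb{E}[\rho^{\theta\cE(\hat W)};\text{ regular}]$ is at most a constant times a product of the integrals
\[
\int_0^\infty z^{(1-\theta)(M+N+1-2k)-1}e^{-z}\,dz,\qquad \int_0^1z^{(1-\theta)(N+1-k-l)-1}\,dz,
\]
and their analogues for $R'$. These are finite and independent of $\rho$. By Markov's inequality, $\Pr\{\cE(\hat W)>d,\text{ regular}\}\,\dot{\leq}\,\rho^{-d}$.

For every remaining regular pair, $\hat W$ satisfies the linear inequalities defining $\cW_i(d)$ up to a uniform $o(1)$. It is therefore within $o(1)$ of this polytope. By Step 1, such a pair is not in $\mathcal{B}$ when $\rho$ is large.

\section{Proof of Lemma~\ref{lem:profile}}
\label{app:profile}
Two observations with matrices $S,S'$ and independent noises are equivalent to one observation with matrix $S+S'$. Hence $\psi$ is increasing. Since the observations are independent given $X^n$ and $U$,
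\begin{equation}
\label{eq:submod}
\psi(S_0+S_1+S_2)+\psi(S_0)\leq\psi(S_0+S_1)+\psi(S_0+S_2).
\end{equation}
Estimate $UX_t$ from $Y_t=S^{1/2}UX_t+Z_t$ by $(I+S)^{-1}S^{1/2}Y_t$. The error is $(I+S)^{-1}(UX_t-S^{1/2}Z_t)$. By the power constraint, its second moment matrix averaged over $t$ is at most $(I+S)^{-1}$. The Gaussian entropy bound gives
\begin{equation}
\label{eq:lip}
\psi(S+S')-\psi(S)\leq\log\det(I+S+S')-\log\det(I+S).
\end{equation}
In particular, $I+S\lesssim I+S'$ implies $\psi(S)\leq\psi(S')+O(1)$.

Put $S_b=\diag(\rho^{b_k})$ and $f_\rho(b)=\psi(S_b)/\log\rho$ for $b\in\mathbb{R}_+^M$. These functions are symmetric, they satisfy (P1) by \eqref{eq:lip} and (P2) by \eqref{eq:submod}, and $f_\rho(0)\to0$. By the Arzel\`a-Ascoli theorem a subsequence converges locally uniformly to a function $f$. We have $f\leq r$ because $\psi$ is at most the rate. If $S$ has exponent vector $b$, then $\psi(S)=\psi(S_b)+O(1)$. It remains to prove (P3).

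Let $b_1\geq b_2+\delta$ and $\eta^2=\rho^{b_2+\delta-b_1}\leq1$. Rotating $S_b$ in the first two coordinates by the angle $\arctan\eta$ gives a matrix $S'$ with $\psi(S')=\psi(S_b)$ and
\[
x^\dagger S'x\asymp\rho^{b_1}|x_1+\eta x_2|^2+\rho^{b_2}(|x_1|^2+|x_2|^2)+\sum_{k>2}\rho^{b_k}|x_k|^2 .
\]
Apply the triangle inequality to $\eta x_2=(x_1+\eta x_2)-x_1$ and to $x_1=(x_1+\eta x_2)-\eta x_2$. This gives
\[
S_{b+\delta\one_2}\lesssim S_b+S',\qquad S_{b-\delta\one_1}\lesssim S'.
\]
Let $S_0$ be a small constant multiple of $S_{b-\delta\one_1}$ with $S_0\preceq S_b$ and $S_0\preceq S'$. Then $S_b+S'-S_0\succeq(S_b+S')/2$. Use \eqref{eq:submod} with $S_1=S_b-S_0$ and $S_2=S'-S_0$. In the limit,
\[
f(b+\delta\one_2)+f(b-\delta\one_1)\leq2f(b).
\]
Thus $\partial_2f\leq\partial_1f$ at every point of differentiability with $b_1>b_2$. Since $f$ is Lipschitz, it is nondecreasing in the direction $\one_1-\one_2$ on almost every line in this half-space, and by continuity on every line. This is (P3).

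\section{Proof of Lemma~\ref{lem:genie}}
\label{app:genie}
Let $(s_m,t_m)$, $0\leq m\leq m_0$, be the vertices of the staircase in order. Subdivide it so that the $s_m$ include all entries of $e$ and the $t_m$ include all entries of $e'$. Define the parallel sums \cite{AD}
\[
\Sigma_m=I+\rho^{-s_m}A+\rho^{-t_m}B,\qquad P_m=\Big(\sum_{k\leq m}\Sigma_k^{-1}\Big)^{-1},\qquad\Sigma=P_{m_0}.
\]
Since $s_k\leq s_m$ for $k\leq m$,
\begin{equation}
\label{eq:sandwich}
(I+\rho^{-s_m}A)/(m+1)\preceq P_m\preceq\Sigma_m .
\end{equation}
In particular $\Sigma\gtrsim I$, and $P_m+\Sigma_{m+1}\asymp I+\rho^{-s_m}A+\rho^{-t_{m+1}}B$. The point $(s_m,t_{m+1})$ is an endpoint of the $m$th segment, so it lies on the staircase. The identity $\det P_{m+1}=\det P_m\det\Sigma_{m+1}/\det(P_m+\Sigma_{m+1})$ and \eqref{eq:split} give
\[
\log_\rho\frac{\det P_{m+1}}{\det P_m}\ \to\ J_W(s_{m+1},t_{m+1})-J_W(s_m,t_{m+1})=G_e(s_{m+1})-G_e(s_m).
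\]
Also $\log_\rho\det P_0\to J_W(0,L)=y+G_e(0)$. Hence $\log_\rho\det P_m\to y+G_e(s_m)$, and in particular $\log_\rho\det\Sigma\to y$.

By $\Sigma\preceq P_m$ and \eqref{eq:sandwich} we have $\Sigma+\rho^{-s_m}A\lesssim P_m$. Taking determinants gives $G_{\tilde e}(s_m)\leq G_e(s_m)+o(1)$. Between consecutive values $s_m$, the function $G_e$ is linear and $G_{\tilde e}$ is convex. Beyond $L$, the function $G_e$ vanishes and $G_{\tilde e}$ is nonincreasing. So the inequality holds for all $s\geq0$.

The matrix $\Sigma$ does not depend on the order of the vertices. Traversing the staircase backwards proves the inequality for $\tilde e'$.

\section{Proof of Lemma~\ref{lem:inner}}
\label{app:inner}
We bound the two terms of $I(X_i;Y_i|Q)=I(X_i,X_j;Y_i|Q)-I(X_j;Y_i|X_i,Q)$. Constants may depend on the layouts.

For the second term, take $E\subseteq\Pi_j$. The symbols outside $E$ have entropy $\delta|\Pi_j\setminus E|\log\rho+O(1)$. The part of slot $\tau$ due to $E$ has covariance at most $\rho^{-v_\tau(E)}I$, averaged over $Q$. The chain rule and the Gaussian entropy bound give
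\[
I(X_j;Y_i|X_i,Q)\leq\delta|\Pi_j\setminus E|\log\rho+\sum_\tau\log\det\big(I+\rho^{-v_\tau(E)}B\big)+O(1).
\]
Since $\log_\rho\det(I+\rho^{-t}B)\leq J_\rho(L,t)\leq G_a(t)+\epsilon$, minimizing over $E$ gives the bound $T(\phi_j(a)+\epsilon)\log\rho+O(1)$.

For the first term, let $p(\cdot|Q)$ be the conditional density of $Y_i$. Jensen's inequality gives $h(Y_i|Q)\geq-\log\mathbb{E}\,p(Y_i|Q)$. This expectation is the density at zero of the difference of two outputs generated with the same $Q$ and with independent symbols and noises.

Suppose that the two draws differ exactly on $E\subseteq\Pi_i$ and $E'\subseteq\Pi_j$. This has probability at most $\rho^{-\delta|\Pi_i\setminus E|-\delta|\Pi_j\setminus E'|}$. Slot $\tau$ of user $i$ coincides with slot $T+1-\tau$ of user $j$, so put $s_\tau=v_\tau(E)$ and $t_\tau=v_{T+1-\tau}(E')$. Averaged over $Q$, the difference is a centered Gaussian vector with independent slots. Its covariance in slot $\tau$ is $\gtrsim I+\rho^{-s_\tau}A+\rho^{-t_\tau}B$. This also holds when $E$ or $E'$ is empty, because $J_\rho(\alpha,\alpha')\leq1$ implies $\rho^{-L}A\preceq I$ and $\rho^{-L}B\preceq I$. Summing over $E$ and $E'$ gives
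\[
\frac{I(X_i,X_j;Y_i|Q)}{\log\rho}\geq\min_{E,E'}\Big\{\delta|\Pi_i\setminus E|+\delta|\Pi_j\setminus E'|+\sum_\tau J_W(s_\tau,t_\tau)\Big\}-T\epsilon-O(1/\log\rho).
\]

For every $E$ and $E'$, the sequence $s_\tau$ is nondecreasing and $t_\tau$ is nonincreasing. The points $(s_\tau,t_\tau)$ therefore lie on a staircase with vertices on the grid. For its split, \eqref{eq:split} gives
\[
\sum_\tau J_W(s_\tau,t_\tau)=Ty+\sum_\tau G_e(v_\tau(E))+\sum_\tau G_{e'}(v_\tau(E')).
\]
By \eqref{eq:phi}, the expression in braces is at least $T(y+\phi_i(e)+\phi_j(e'))$. The lemma follows.

\section{Proof of Lemma~\ref{lem:realize}}
\label{app:realize}
Measure $b$ and $v_\tau$ in units of $\delta$, so that they are integers in $[0,K]$. Put $F=Tf/\delta$. A \emph{position} of $b$ is a triple $(m,\ell,\tau)$ with $1\leq\ell\leq b_m$ and $1\leq\tau\leq T$. A set $E$ \emph{covers} it if $v_\tau(E)<\ell$. Then \eqref{eq:phi} becomes
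\begin{equation}
\label{eq:cover}
T\phi(b)/\delta=\min_E\big\{|\Pi\setminus E|+\#\{\text{positions of $b$ covered by }E\}\big\},
\end{equation}
which is K\"onig's expression for the size of a maximum matching between symbols and positions.

If $M=1$, part (a) is contained in part (b). For $M\geq2$ define
\[
p(u,t)=F(u,t)-F(u-1,t),\qquad q(u,t)=F(u,t)-F(u,t-1).
\]
These are integers in $[0,T]$. By (P2), $p$ is nonincreasing in $t$ and $q$ is nonincreasing in $u$. Moreover,
\begin{equation}
\label{eq:pq}
q(u,t)\leq q(u-1,t)\leq p(u,t-1)\qquad(1\leq t\leq u).
\end{equation}
The second inequality says that $F(u-1,t)\leq F(u,t-1)$. It is (P3) for $t<u$ and symmetry for $t=u$.

\subsection{Part (a)}
\emph{Construction.} The \emph{first cells} are the pairs $(u,\theta)$ with $1\leq u\leq K$ and $1\leq\theta\leq p(u,0)$. The \emph{second cells}, a separate set, are the pairs $(t,\theta)$ with $1\leq t\leq K$ and $1\leq\theta\leq q(t,t)$. The first coordinate of a cell is its \emph{level}.

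For $1\leq t<u\leq K$, the integer intervals
\[
\big(q(u,t),\,q(u-1,t)\big]\qquad\text{and}\qquad\big(p(u,t),\,p(u,t-1)\big]
\]
have the same length. Pair the second cells $(t,\theta)$, with $\theta$ in the left interval, with the first cells $(u,\theta')$, with $\theta'$ in the right interval, in increasing order. Each cell is paired at most once, and $\theta\leq\theta'$ by \eqref{eq:pq}. For $k\leq u$, a second cell $(k,\theta)$ has no partner of level at most $u$ exactly when $\theta\leq q(u,k)$.

The symbols are the pairs and the unpaired cells. Let $v_\tau(\pi)$ be the least value of $k-1$ over the cells $(k,\theta)$ of $\pi$ with $\theta\geq\tau$, or $K$ if there is none. This is nondecreasing in $\tau$. A symbol covers $(m,\ell,\tau)$ exactly when it has a cell $(k,\theta)$ with $k\leq\ell$ and $\theta\geq\tau$.

\emph{Lower bound.} Fix $b=(u,t)$ with $t\leq u$. Call a symbol \emph{visible} if it has a first cell of level at most $u$ or a second cell of level at most $t$. The number of visible symbols is
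\[
\sum_{\ell\leq u}p(\ell,0)+\sum_{k\leq t}q(u,k)=F(u,t).
\]
A visible symbol covers the position $(1,\ell,\theta)$ or $(2,\ell,\theta)$ given by such a first or second cell $(\ell,\theta)$. Different symbols give different positions. So for any $E$, each visible symbol contributes at least one to \eqref{eq:cover}, and $T\phi(b)/\delta\geq F(u,t)$.

\emph{Upper bound.} Let
\[
\Omega=\{(\ell,\tau):\ t<k\leq\ell\leq u\text{ and }1\leq\tau\leq q(u,k)\text{ for some }k\}.
\]
Take $(\ell,\tau)\in\Omega$ with its $k$. By \eqref{eq:pq}, $\tau\leq q(\ell,k)\leq p(\ell,k-1)$, so $(\ell,\tau)$ is a first cell. If it has a partner $(k',\theta)$, then $p(\ell,k')<\tau$, which forces $k'\geq k$. Since $k'<\ell$ and $\theta\leq\tau$, the pair $(k',\theta)$ lies in $\Omega$ too.

Let $E$ consist of the symbols that are not visible and the symbols whose first cell lies in $\Omega$. Then $|\Pi\setminus E|=F(u,t)-|\Omega|$. Every cell of level at most $u$ that belongs to a symbol of $E$ lies in $\Omega$. For the second kind of symbol this was just shown. For a symbol that is not visible, such a cell is a second cell $(k,\theta)$ with $t<k\leq u$ and $\theta\leq q(u,k)$.

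The set $\Omega$ is closed under raising the level up to $u$ and under lowering $\tau$, and all its levels exceed $t$. Hence $E$ covers only positions $(1,\ell,\tau)$ with $(\ell,\tau)\in\Omega$. By \eqref{eq:cover}, $T\phi(b)/\delta\leq F(u,t)$.

\subsection{Part (b)}
\emph{Construction.} Let $P(u)=F(u\one_1)-F((u-1)\one_1)$ for $u\geq1$, and $P(0)=0$. The symbols are the pairs $(u,\theta)$ with $1\leq\theta\leq P(u)$. For $\tau\leq\theta$ let $v_\tau(u,\theta)$ be the largest $k<u$ with $P(k)<\tau$, and for $\tau>\theta$ let it be $K$. This is nondecreasing in $\tau$.

\emph{Upper bound.} For $b=u\one_1$, let $\Omega$ be the set of $(\ell,\tau)$ with $\ell\leq u$ and $1\leq\tau\leq\min_{\ell\leq k\leq u}P(k)$. Let $E$ consist of $\Omega$ and all symbols of level greater than $u$. If a symbol of $E$ covers $(1,\ell,\tau)$, then $P\geq\tau$ on $[\ell,u]$, so $(\ell,\tau)\in\Omega$. As $|\Pi\setminus E|=F(b)-|\Omega|$, we get $\phi(b)\leq f(b)$.

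\emph{Lower bound.} Fix any $E$ and put $z_\tau=v_\tau(E)$. This sequence is nondecreasing, and either $z_\tau=K$ or $P(z_\tau)<\tau$. No symbol $(u,\tau)$ with $u\leq z_\tau$ belongs to $E$. It therefore suffices to prove, for $|b|\leq K$, that
\[
F(b)\leq\Phi(b):=\sum_\tau\Big(\#\{u\leq z_\tau:P(u)\geq\tau\}+G_b(z_\tau)\Big).
\]
Sort $b$ in decreasing order and use induction on $|b|-b_1$. If this is zero, the inequality follows from $F(b)=\sum_\tau\#\{u\leq b_1:P(u)\geq\tau\}$. Otherwise let $b_m=\ell$ be the last nonzero entry. Then $m\geq2$ and $b_1<K$.

Suppose first that some $z_\tau$ lies in $[\ell,b_1]$, and take the least such $\tau$. By (P2) and \eqref{eq:pq},
\[
F(b)-F(b-\one_m)\leq q(z_\tau,\ell)\leq P(z_\tau)\leq\tau-1=\Phi(b)-\Phi(b-\one_m).
\]
If no $z_\tau$ lies in $[\ell,b_1]$, then $\Phi(b+\one_1-\one_m)=\Phi(b)$, while $F(b+\one_1-\one_m)\geq F(b)$ by (P3). In both cases the induction hypothesis completes the proof.

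\section{Proof of Theorem~\ref{thm:example}}
\label{app:example}
\emph{Converse.} Apply Theorem~\ref{thm:outer}, and put $F(t)=f_2(t,0)$. A state of receiver 1 with $c,a\in(0,1]$ has exponent $(1-c)+2(1-a)$. The staircase through $(0,0)$ gives the split $(\min\{a,c\},(c-a)^+,(a-c)^+)$. Since $f_1(e)\leq e$, inequality \eqref{eq:main} gives $r_1+F(a)\leq c+F((a-c)^+)$. Let $x=1-d/3$, so that $d\leq x$. The choices $(c,a)=(x,x)$ and $(c,a)=(1-d,1)$ give
\begin{equation}
\label{eq:two}
F(x)\leq x-r_1,\qquad 0\leq F(1)-F(d)\leq1-d-r_1 .
\end{equation}
At receiver 2, take the state with $W(2,0)=d$ and all other values zero. Its direct vector is $(1,1-d)$, and the staircase through $(L,L)$ gives
\[
r_2\leq f_2(1,1-d)=F(1)+\int_0^{1-d}\mu(t)\,dt,\qquad\mu(t)=\partial_tf_2(1,t).
\]
For $t+\delta\leq u\leq1$, properties (P2), (P3) and (P2) in turn give
\[
f_2(1,t+\delta)-f_2(1,t)\leq f_2(u,t+\delta)-f_2(u,t)\leq f_2(u+\delta,t)-f_2(u,t)\leq F(u+\delta)-F(u).
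\]
So $\mu(t)\leq F'(u)$ whenever $t<u\leq 1$ and both derivatives exist.

Put $\kappa=1+d/(3-3d)$. Let $\nu$ be the measure with density $\kappa$ on $[d,x]$ and $\kappa-1$ on $[x,1]$. Its mass is $1-d$, and $\nu([0,z])\leq\kappa(z-d)^+<z$ for $0<z\leq1-d$. The increasing map that carries Lebesgue measure on $[0,1-d]$ to $\nu$ therefore moves every point to the right. Hence $\int_0^{1-d}\mu\leq\int F'\,d\nu$, and by \eqref{eq:two},
\[
r_2\leq F(x)+\kappa\big(F(1)-F(d)\big)\leq2-d-(1+\kappa)r_1 .
\]
Together with $r_1\leq1-d$, this is the outer bound in \eqref{eq:region}.

\emph{Achievability.} User 2 alone attains $(0,2-d)$ by \cite{ZT}. If both users send Gaussian codewords and each receiver decodes both from one antenna, the multiple-access outage exponent \cite{TVZ} is
\[
\min\{1-r_1,\ 2(1-r_2),\ 3(1-r_1-r_2)\}.
\]
It equals $d$ at $(1-d,2d/3)$. Time sharing between these two points gives \eqref{eq:region}.

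For $r_1=r_2=r\leq2/5$, the last exponent equals the single-user bound $1-r$. For $2/5\leq r\leq2/3$ we have $d^*\leq3/5$, and for such $d$ the second constraint of \eqref{eq:region} is the binding one. It reads $r\leq3(1-d)(2-d)/(9-8d)$. Solving for $d$ gives the stated formula.

\end{document}
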